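\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Stationary random iterations of homeomorphisms of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random iterations of circle homeomorphisms driven by an arbitrary ergodic stationary process. We give a necessary and sufficient condition for exponential local synchronization at all initial points that do not anticipate the noise. Under this condition the dynamics is governed by finitely many random attracting and repelling points, which alternate on the circle. We also obtain a sharp entropy bound for the rate, determine the noises for which the absence of a common invariant measure implies synchronization, and answer a question of Matias on empirical measures.
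\end{abstract}

\keywords{Random iteration of maps, synchronization, stationary process, invariance principle, Furstenberg entropy.}
\subjclass[2020]{37H15, 37E10, 60G10, 60J05.}

\maketitle

\section{Introduction}

Consider an ergodic stationary process $X=\{X_n\}$ with values in a measurable space $E$, and attach a homeomorphism $f_\alpha$ of the circle $S^1$ to each $\alpha\in E$. The compositions
$$
f_X^n=f_{X_{n-1}}\circ\dots\circ f_{X_0}
$$
form a \emph{stationary random iteration}. It has the \emph{local synchronization} property if there is $\rho<1$ such that each $x\in S^1$ almost surely lies in an open arc $I$ whose images have length
\begin{equation}\label{sync}
|f_X^n(I)|\le \rho^n\quad\text{for all } n\ge0 .
\end{equation}

Malicet \cite[Theorem A]{Malicet} proved this property for independent and identically distributed (i.i.d.) sequences, provided that the maps have no common invariant measure. Matias \cite[Theorem 3]{Matias} reached the same conclusion for Markov chains satisfying three further assumptions: the state space is compact, the transition probability is weakly continuous, and the transition densities with respect to the stationary measure are bounded away from $0$ and $\infty$. For a finite chain, the last assumption says that every transition is allowed. He also raised the problem of going beyond Markov chains. More recently, Barrientos, Malicet, Nakamura, Nakano and Toyokawa \cite{BMNNT} treated ergodic Markov chains and $C^1$ diffeomorphisms with an integrability condition. They showed that all Markovian invariant measures have negative Lyapunov exponent, unless there is a family of measures with $f_{X_0*}\mu_{X_0}=\mu_{X_1}$ almost surely. For finite $E$ they deduced that there are finitely many physical measures.

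In this paper we treat every ergodic stationary process, with no assumption of mixing, continuity, smoothness or integrability. The problem does not reduce to the Markovian one. A stationary process can be recoded as a Markov chain on the space of its pasts, but for that chain a family $\{\mu_\alpha\}$ as above always exists.

The obstruction to synchronization lies in the invariant measures of the skew product that are measurable with respect to both the past and the future of the noise. We call them \emph{bilateral}. Theorem \ref{main} says that \eqref{sync} holds at all initial points depending only on the past if and only if every ergodic bilateral measure is exponentially contracting. In particular, it holds if there is no bilateral measure. The theorem also describes the global dynamics: there are $d$ attracting points determined by the past and $d$ repelling points determined by the future, and they alternate.

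For i.i.d.\ sequences, such global descriptions are due to Malicet \cite[Theorem D]{Malicet}, to Bezerra and Salcedo \cite{BS} in the proximal case, and to He, Jiao and Xu \cite{HJX} for diffeomorphisms. Related pictures were found by Kleptsyn and Volk \cite{KV} for generic interval maps driven by a finite Markov chain, and in \cite{RRTU} for measures of maximal entropy of partially hyperbolic diffeomorphisms.

Three further results complete Theorem \ref{main}. Theorem \ref{rate} bounds the rate by an entropy and shows that the bound is attained in the conjugacy class, for a class of noises containing those of \cite{Malicet,Matias}. Theorem \ref{common} shows that the absence of a common invariant measure is a sufficient hypothesis exactly when the past and the future share no nontrivial event. For Markov chains this replaces the three assumptions of \cite{Matias} by a necessary and sufficient one. Theorem \ref{empirical} answers the question that closes \cite{Matias}.

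The idea of playing the past against the future comes from the invariance principle of Ledrappier \cite{Led} and Avila and Viana \cite{AV}. We use its version for circle homeomorphisms, due to Malicet \cite[Theorem F]{Malicet}. Invariant measures depending only on the past were studied by Crauel \cite{Crauel}. The proofs in \cite{Malicet,Matias} pass from invariant measures to individual points through the law of large numbers for Markov chains \cite{Breiman,Fur}. We replace that step by a Krylov--Bogolyubov argument for random closed sets (Lemma \ref{KB}), which needs no Markov property and also yields the global description.

\subsection*{Organization of the paper}
Section \ref{statements} contains the definitions and the statements. Section \ref{measures} collects the facts on invariant measures and entropy that we need. Theorems \ref{main}--\ref{empirical} are proved in Sections \ref{pmain}--\ref{pempirical}, and Section \ref{related} discusses their limits.

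\section{Statement of results}\label{statements}

\subsection{Stationary random iterations}
Let $\theta$ be an invertible ergodic measure preserving transformation of a standard probability space $(\Omega,\FF,\PP)$. All $\sigma$-algebras on $\Omega$ are completed by the $\PP$-null sets. A \emph{noise} is such a system together with two sub-$\sigma$-algebras, the \emph{past} $\FF^-$ and the \emph{future} $\FF^+$, such that
\begin{equation}\label{filtration}
\theta^{-n}\FF^-\uparrow\FF\quad\text{and}\quad\theta^{n}\FF^+\uparrow\FF\qquad\text{as } n\to\infty .
\end{equation}
A \emph{stationary random iteration} $\varphi$ over this noise is given by a map $\omega\mapsto f_\omega\in\mathrm{Homeo}(S^1)$ that is measurable with respect to both $\FF^+$ and $\theta^{-1}\FF^-$. We write
$$
f^n_\omega=f_{\theta^{n-1}\omega}\circ\dots\circ f_\omega,\qquad f^{-n}_\omega=(f^n_{\theta^{-n}\omega})^{-1},\qquad F(\omega,x)=(\theta\omega,f_\omega(x)).
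$$

The model to keep in mind is the shift on $\Omega=E^{\mathbb Z}$, where $E$ is a standard measurable space and $\PP$ is the law of the two-sided extension of $X$. Here $\FF^-$ is generated by $(\omega_n)_{n<0}$, $\FF^+$ is generated by $(\omega_n)_{n\ge0}$, and $f_\omega=f_{\omega_0}$.

A \emph{$\varphi$-invariant measure} is an $F$-invariant probability measure $\mu$ on $\Omega\times S^1$ with first marginal $\PP$. In terms of the disintegration $\{\mu_\omega\}$, invariance means that $f_{\omega*}\mu_\omega=\mu_{\theta\omega}$ almost surely. Let $I^\pm(\varphi)$ be the set of $\varphi$-invariant measures for which $\omega\mapsto\mu_\omega$ is $\FF^\pm$-measurable. The elements of $I^-(\varphi)\cap I^+(\varphi)$ are called \emph{bilateral}.

An \emph{adapted point} is an $\FF^-$-measurable map $\xi\colon\Omega\to S^1$. Constant maps are adapted. Let $\BB$ be the Borel $\sigma$-algebra of $S^1=\mathbb R/\mathbb Z$. A \emph{random closed set} is a set $C\in\FF\otimes\BB$ with closed fibres $C(\omega)$. It is \emph{invariant} if $f_\omega(C(\omega))=C(\theta\omega)$ almost surely. It \emph{depends on the past} if $C\in\FF^-\otimes\BB$, and similarly for the future.

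\subsection{Local synchronization}
Following \cite{Malicet}, we consider the \emph{exponent of contraction}
$$
\lambda(\omega,x)=\inf_{I\ni x}\ \limsup_{n\to\infty}\frac1n\log|f^n_\omega(I)|\in[-\infty,0],
$$
where $I$ runs over the open arcs containing $x$. Arcs with rational endpoints give the same infimum, so $\lambda$ is $\FF^+\otimes\BB$-measurable. It is $F$-invariant and upper semi-continuous in $x$. If $\mu$ is ergodic, $\lambda(\mu)$ denotes the $\mu$-almost sure value of $\lambda$.

\begin{mtheorem}\label{main}
For any stationary random iteration $\varphi$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every ergodic bilateral measure $\mu$, if there is any, has $\lambda(\mu)<0$.
\item[(ii)] For every adapted point $\xi$ we have $\lambda(\omega,\xi(\omega))<0$ almost surely.
\item[(iii)] There is $\rho<1$ such that, for every adapted point $\xi$ and almost every $\omega$, some open arc $I\ni\xi(\omega)$ satisfies $|f^n_\omega(I)|\le\rho^n$ for all $n\ge0$.
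\end{enumerate}
Assume that they hold. Then $I^-(\varphi)$ is the convex hull of finitely many ergodic measures $\mu^1,\dots,\mu^k$, and $\lambda_*(\varphi)=\max_i\lambda(\mu^i)$ is negative. There are an integer $d\ge1$ and disjoint invariant random closed sets $A$ and $R$, depending on the past and on the future respectively, with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $A(\omega)$ and $R(\omega)$ have $d$ points each and alternate on the circle, and $A(\omega)$ is the disjoint union of the sets $\supp\mu^i_\omega$. Every $\varphi$-invariant measure is carried by $A\cup R$.
\item[(b)] For almost every $\omega$ and every compact arc $K$,
\begin{align*}
\limsup_{n\to\infty}\tfrac1n\log|f^n_\omega(K)|&\le\lambda_*(\varphi)&&\text{if } K\cap R(\omega)=\emptyset,\\
\limsup_{n\to\infty}\tfrac1n\log|f^{-n}_\omega(K)|&<0&&\text{if } K\cap A(\omega)=\emptyset .
\end{align*}
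\item[(c)] Every adapted point almost surely avoids $R(\omega)$. Statement {\rm(iii)} holds for every $\rho\in(e^{\lambda_*(\varphi)},1)$ and for no $\rho<e^{\lambda_*(\varphi)}$.
\end{enumerate}
\end{mtheorem}

\begin{example}[An attracting common fixed point]
Even for i.i.d.\ noise, condition (i) is weaker than the hypothesis of \cite{Malicet}. Choose the maps $x\mapsto2x$ and $x\mapsto2x+1$ of $\mathbb R\cup\{\infty\}$ independently with equal probabilities. The only bilateral measure is $\PP\times\delta_\infty$, and its exponent is $-\log2$.
\end{example}

\subsection{The rate of synchronization}
Given a $\varphi$-invariant measure $\mu$, put $\nu_\omega=\EE(\mu_{\cdot}\mid\FF^+)(\omega)$. Let $J(\omega,\cdot)$ be the density, with respect to $\nu_\omega$, of the absolutely continuous part of $(f_\omega^{-1})_*\nu_{\theta\omega}$. We choose $J$ to be $\FF^+\otimes\BB$-measurable. The \emph{entropy} of $\mu$ is
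$$
h(\mu)=-\iint\log J(\omega,x)\,d\nu_\omega(x)\,d\PP(\omega)\in[0,\infty].
$$
For i.i.d.\ noise and $\mu\in I^-(\varphi)$, the measure $\nu_\omega$ is a fixed stationary measure and $h(\mu)$ is its Furstenberg entropy.

For $\psi\in\mathrm{Homeo}(S^1)$, let $\varphi^\psi$ be the iteration given by the maps $\psi\circ f_\omega\circ\psi^{-1}$. Conjugacy preserves entropies but may change exponents.

We call the noise \emph{regular} if the joint law of the past and the future is not singular with respect to the product of their laws. Precisely, the image of $\PP$ under $\omega\mapsto(\omega,\omega)$ is not singular with respect to $\PP\times\PP$ on $\FF^-\otimes\FF^+$. An i.i.d.\ noise is regular. So is a Markov chain with transition probability $p$ and stationary measure $m$, as soon as $p(\alpha,\cdot)$ is not singular with respect to $m$ for a set of $\alpha$ of positive measure. This includes all countable chains and all the chains in \cite[Theorem 3]{Matias}.

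\begin{mtheorem}\label{rate}
Assume that $\varphi$ has no bilateral measure, and let $h_*=\min_i h(\mu^i)$.
\begin{enumerate}
\item[(a)] We have $\lambda_*(\varphi)\le-h_*<0$. Moreover, for $\mu^i$-almost every $(\omega,x)$ and every small enough open arc $I\ni x$,
$$
\lim_{n\to\infty}\frac1n\log\nu^i_{\theta^n\omega}(f^n_\omega(I))=-h(\mu^i).
$$
\item[(b)] The function $\psi\mapsto\lambda_*(\varphi^\psi)$ attains its maximum. If the noise is regular, the maximum equals $-h_*$. In that case there are $\psi$ and a nonrandom point at which the exponent of $\varphi^\psi$ equals $-h_*$ with positive probability.
\end{enumerate}
\end{mtheorem}

\subsection{Common invariant measures and Markovian iterations}
A \emph{common invariant measure} is a probability measure $\eta$ on $S^1$ with $f_{\omega*}\eta=\eta$ almost surely.

\begin{mtheorem}\label{common}
Fix a noise.
\begin{enumerate}
\item[(a)] If $\FF^-\cap\FF^+$ is trivial, then every iteration without a common invariant measure satisfies the conclusions of Theorems \ref{main} and \ref{rate}. Moreover, for every iteration, the conditions of Theorem \ref{main} are equivalent to local synchronization at nonrandom points.
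\item[(b)] If $\FF^-\cap\FF^+$ is not trivial, then there is an iteration without a common invariant measure such that $\inf_n|f^n_\omega(I)|>0$ for every $\omega$ and every nonempty open arc $I$.
\end{enumerate}
\end{mtheorem}

A pair $(p,m)$ is \emph{strictly irreducible} if every measurable $V\subset E$ with $p(\alpha,V)\in\{0,1\}$ for $m$-almost every $\alpha$ has $m(V)\in\{0,1\}$. This notion was introduced by Bufetov \cite{Buf} for finite chains, in connection with the ergodicity of skew products; see \cite{LPZ} for general chains.

\begin{corollary}\label{markov}
Let $\PP$ be an ergodic Markov measure associated with $(p,m)$ on any standard measurable space $E$, and let $f_\omega=f_{\omega_0}$.
\begin{enumerate}
\item[(a)] Suppose that no measurable family $\{\mu_\alpha\}$ of probability measures satisfies $f_{\omega_0*}\mu_{\omega_0}=\mu_{\omega_1}$ almost surely. Then the conclusions of Theorems \ref{main} and \ref{rate} hold, and the Markov chain $(\omega_{n-1},f^n_\omega(x))$ has finitely many ergodic stationary measures with first marginal $m$.
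\item[(b)] The absence of a common invariant measure implies local synchronization for all families $\{f_\alpha\}$ if and only if $(p,m)$ is strictly irreducible.
\end{enumerate}
\end{corollary}

If $m\ll p(\alpha,\cdot)$ for a set of $\alpha$ of positive measure, then $(p,m)$ is strictly irreducible. So the corollary contains \cite[Theorem 3]{Matias}. The next two examples lie outside that theorem.

\begin{example}[Singular transitions]
Let $E=S^1$, $m=\Leb$ and $p(\alpha,\cdot)=\frac12(\delta_\alpha+\delta_{\alpha+\gamma})$ with $\gamma$ irrational. A set $V$ with $p(\alpha,V)\in\{0,1\}$ almost everywhere is invariant under the rotation by $\gamma$, up to a null set. Hence $(p,m)$ is strictly irreducible.
\end{example}

\begin{example}[Gibbs measures]
Let $E$ be finite, and suppose that there is $c>0$ with $\PP([uv])\ge c\,\PP([u])\PP([v])$ for all words $u,v$. This holds for the Gibbs measure of any H\"older potential on the full shift. Then $\PP(B\cap B')\ge c\,\PP(B)\PP(B')$ for $B\in\FF^-$ and $B'\in\FF^+$. So $\FF^-\cap\FF^+$ is trivial and the noise is regular.
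\end{example}

\subsection{Empirical measures}
Matias \cite[Section 6]{Matias} asked whether the empirical measures of a random iteration almost surely accumulate only on invariant measures whose disintegration depends on the past. The following answer is not specific to the circle.

\begin{mtheorem}\label{empirical}
Let $\Omega$ be Polish, with $\FF$ its completed Borel $\sigma$-algebra. Let $\theta$ be invertible and ergodic, and suppose that $\theta^{-n}\FF^-\uparrow\FF$. Let $M$ be a compact metric space and let $\omega\mapsto f_\omega\in C(M,M)$ be $\theta^{-1}\FF^-$-measurable. Then, for every $\FF^-$-measurable $\xi\colon\Omega\to M$ and almost every $\omega$, each weak accumulation point of
$$
e_n=\frac1n\sum_{j=0}^{n-1}\delta_{F^j(\omega,\xi(\omega))}
$$
is $F$-invariant, has first marginal $\PP$, and has an $\FF^-$-measurable disintegration.
\end{mtheorem}

For homeomorphisms, the past in \cite{Matias} is the $\sigma$-algebra generated by the maps $f_{\theta^{-n}\omega}$, $n\ge1$. So the answer is affirmative for ergodic $\theta$ whenever the two-sided sequence of maps generates $\FF$. Without this proviso it is negative. Indeed, let $\Omega=M=S^1$, and let $\theta$ and all the $f_\omega$ be the same irrational rotation. That past is trivial. But the empirical measures of $(\omega,x)$ converge to the measure with the nonconstant disintegration $\omega'\mapsto\delta_{\omega'+x-\omega}$.

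\section{Invariant measures}\label{measures}

\subsection{Measures depending on the past}
Let $\mathcal M$ be the set of probability measures on $\Omega\times S^1$ with first marginal $\PP$. We give it the narrow topology, generated by the maps $\mu\mapsto\int\phi\,d\mu$ with $\phi\in L^1(\Omega;C(S^1))$. It is convex, compact and metrizable, and $F_*$ acts continuously on it; see \cite{Arnold,Crauelbook}.

The set $\mathcal M^-$ of measures with $\FF^-$-measurable disintegration is closed, because it is defined by the equations
\begin{equation}\label{pastequation}
\int\big(g-\EE(g\mid\FF^-)\big)(\omega)\,u(x)\,d\mu(\omega,x)=0,\qquad g\in L^1(\PP),\ u\in C(S^1).
\end{equation}
Since $(F_*\mu)_\omega=f_{\theta^{-1}\omega*}\mu_{\theta^{-1}\omega}$, we have $F_*\mathcal M^-\subset\mathcal M^-$. The set $I^-(\varphi)$ of fixed points of $F_*$ in $\mathcal M^-$ is compact and convex.

We use two consequences of the measurable projection theorem. First, if $C$ is a random closed set, then $\mathrm{dist}(x,C(\omega))$ is measurable. So $\mathbf 1_C$ is the decreasing limit of the functions $\max\{0,1-j\,\mathrm{dist}(x,C(\omega))\}$, and $\mu\mapsto\mu(C)$ is upper semi-continuous on $\mathcal M$. Second, if $C$ depends on the past and has nonempty fibres, then the \emph{first point} of $C(\omega)$ in $[0,1)$ is an adapted point.

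\begin{lemma}\label{extreme}
The extreme points of $I^-(\varphi)$ are ergodic.
\end{lemma}

\begin{proof}
Let $\mu\in I^-(\varphi)$ and let $G$ be an $F$-invariant set with $0<\mu(G)<1$. By \eqref{filtration} there are sets $G_n\in\theta^{-n}\FF^-\otimes\BB$ with $\mu(G\triangle G_n)\to0$. The set $F^n(G_n)$ belongs to $\FF^-\otimes\BB$, and $\mu(G\triangle F^n(G_n))=\mu(G\triangle G_n)$. Hence $G$ agrees $\mu$-almost everywhere with a set in $\FF^-\otimes\BB$.

The function $\mu_\omega(G(\omega))$ is $\theta$-invariant, hence constant. Therefore the normalized restrictions of $\mu$ to $G$ and to its complement both belong to $I^-(\varphi)$, and $\mu$ is not extreme.
\end{proof}

\begin{lemma}\label{KB}
Let $C$ be an invariant random closed set. If some adapted point $\xi$ satisfies $\PP(\xi(\omega)\in C(\omega))>0$, then $\mu(C)=1$ for some ergodic $\mu\in I^-(\varphi)$.
\end{lemma}

Note that $C$ is not required to depend on the past.

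\begin{proof}
Let $\delta^\xi\in\mathcal M^-$ be the measure with disintegration $\delta_{\xi(\omega)}$. The averages $\frac1n\sum_{j<n}F^j_*\delta^\xi$ lie in $\mathcal M^-$, and all of them give $C$ the mass $\PP(\xi\in C)$. Any accumulation point belongs to $I^-(\varphi)$ and gives $C$ at least this mass.

Thus the affine upper semi-continuous function $\mu\mapsto\mu(C)$ has a positive maximum on $I^-(\varphi)$. The maximum is attained on a closed face, hence at an extreme point $\mu$. By Lemma \ref{extreme}, $\mu$ is ergodic, so $\mu(C)=1$.
\end{proof}

For a given $\omega$, we say that an arc $I$ is \emph{shrinking} if $|f^n_\omega(I)|\to0$. The union of two intersecting shrinking arcs cannot be the whole circle, so it is again a shrinking arc. The next lemma is a form of the recurrence argument by which contraction produces atoms, which goes back to Le Jan \cite{LeJan}.

\begin{lemma}\label{recurrence}
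Let $\mu$ be a $\varphi$-invariant measure. For almost every $\omega$, each shrinking open arc contains at most one point of $\supp\mu_\omega$.
\end{lemma}

\begin{proof}
The measure with marginal $\PP$ and disintegration $\mu_\omega\times\mu_\omega$ is invariant under $(\omega,x,y)\mapsto(\theta\omega,f_\omega(x),f_\omega(y))$. Apply Poincar\'e recurrence to the sets $\{\mathrm{dist}(x,y)>1/j\}$. For almost every $\omega$, the pairs $x\ne y$ with $\mathrm{dist}(f^n_\omega(x),f^n_\omega(y))\to0$ form a $\mu_\omega\times\mu_\omega$-null set. A shrinking open arc containing two points of the support would give a set of such pairs of positive measure.
\end{proof}

\subsection{Entropy and contraction}
For probability measures $\eta,\tau$ on $S^1$ and $x\in\supp\tau$, put
$$
M(\eta\,|\,\tau)(x)=\sup_{I\ni x}\frac{\eta(I)}{\tau(I)}\ge1,
$$
the supremum being over open arcs. Any finite family of arcs has a subfamily with the same union that covers no point more than twice. This gives the classical maximal inequality $\tau\{M(\eta\,|\,\tau)>t\}\le2/t$, and hence
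\begin{equation}\label{maximal}
\int\log M(\eta\,|\,\tau)\,d\tau\le1+\log2 .
\end{equation}
It also gives the differentiation theorem: for $\tau$-almost every $x$, as $I\ni x$ shrinks to $x$, the ratio $\eta(I)/\tau(I)$ tends to the density of the absolutely continuous part of $\eta$.

The inequality $\lambda(\mu)\le-h(\mu)$ below is the quantitative form of Malicet's invariance principle, and we follow his method \cite[Section 3]{Malicet}. We give the proof because we need the more precise statement.

\begin{proposition}\label{entropy}
Let $\mu$ be an ergodic $\varphi$-invariant measure and let $h=h(\mu)$.
\begin{enumerate}
\item[(i)] If $h=0$, then $\mu\in I^+(\varphi)$.
\item[(ii)] For $\mu$-almost every $(\omega,x)$ and every open arc $I\ni x$,
$$
\liminf_{n\to\infty}\frac1n\log\nu_{\theta^n\omega}(f^n_\omega(I))\ge-h .
$$
\item[(iii)] If $h>0$, then $\nu_\omega$ almost surely has no atoms. Moreover, for $\mu$-almost every $(\omega,x)$ there is a shrinking open arc $I\ni x$, and every such arc satisfies
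$$
\limsup_{n\to\infty}\frac1n\log|f^n_\omega(I)|\le\lim_{n\to\infty}\frac1n\log\nu_{\theta^n\omega}(f^n_\omega(I))=-h .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu\in\mathcal M$ have disintegration $\nu_\omega$, and let $\GG=\FF^+\otimes\BB$. The measures $\mu$ and $\nu$ agree on $\GG$, and $F^{-1}\GG\subset\GG$. We use this freely to pass between $\mu$ and $\nu$. In particular $x\in\supp\nu_\omega$ for $\mu$-almost every $(\omega,x)$. Write $\nu'_\omega=(f_\omega^{-1})_*\nu_{\theta\omega}$.

(i) We have $\int J\,d\nu\le1$. So $h=0$ forces $J=1$ almost everywhere, by Jensen's inequality. Then $f_{\omega*}\nu_\omega=\nu_{\theta\omega}$. Since $f^n_{\theta^{-n}\omega}$ is $\theta^n\FF^+$-measurable, it follows that
$$
\EE(\mu_\cdot\mid\theta^n\FF^+)(\omega)=(f^n_{\theta^{-n}\omega})_*\nu_{\theta^{-n}\omega}=\nu_\omega .
$$
By \eqref{filtration} and martingale convergence, $\mu_\omega=\nu_\omega$.

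(ii) We may assume $h<\infty$. Put $J^{(n)}=\prod_{j<n}J\circ F^j$. Iterating the inequality $\nu'_\omega\ge J(\omega,\cdot)\nu_\omega$ gives
$$
\nu_{\theta^n\omega}(f^n_\omega(I))\ge\int_IJ^{(n)}(\omega,y)\,d\nu_\omega(y).
$$
By Birkhoff's theorem, $\frac1n\log J^{(n)}\to-h$ $\mu$-almost everywhere, hence $\nu$-almost everywhere. So, for almost every $\omega$, every arc $I$ and every $\varepsilon>0$, the $\nu_\omega$-measure of $\{y\in I: J^{(n)}(\omega,y)\ge e^{-n(h+\varepsilon)}\}$ tends to $\nu_\omega(I)$. This limit is positive when $I$ is an open arc meeting $\supp\nu_\omega$, and (ii) follows.

(iii) Define
$$
J_\delta(\omega,x)=\sup_{I\ni x,\ |I|\le\delta}\frac{\nu'_\omega(I)}{\nu_\omega(I)},\qquad Q(\omega,x)=M(\Leb\,|\,\nu_\omega)(x).
$$
These functions are $\GG$-measurable, since rational arcs give the same suprema. By \eqref{maximal}, $\log^+J_\delta$ and $\log Q$ are $\mu$-integrable. In particular $\frac1n\log Q\circ F^n\to0$ almost everywhere. Also $J_\delta\downarrow J$ almost everywhere as $\delta\downarrow0$, so
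\begin{equation}\label{Jdelta}
\int\log J_\delta\,d\mu\downarrow-h .
\end{equation}
Fix $c>0$ and $\delta>0$ with $\int\log J_\delta\,d\mu<-c$, and put $J^{(n)}_\delta=\prod_{j<n}J_\delta\circ F^j$. By Birkhoff's theorem, for $\mu$-almost every $(\omega,x)$ there is $L<\infty$ such that
\begin{equation}\label{tempered}
Q(F^n(\omega,x))\,J^{(n)}_\delta(\omega,x)\le Le^{-cn}\quad\text{for all } n\ge0 .
\end{equation}

Let $w(\omega,x)=\nu_\omega(\{x\})$. Letting $I$ decrease to $\{x\}$ in the definition of $J_\delta$ gives $w\circ F\le J_\delta\,w$. Hence $w\circ F^n\le J^{(n)}_\delta\to0$ almost everywhere. By invariance $\int w\,d\mu=0$, so $\nu_\omega$ almost surely has no atoms.

We can therefore choose an open arc $I\ni x$ with $L\nu_\omega(I)\le\delta$. Put $I_n=f^n_\omega(I)$. If $|I_j|\le\delta$ for all $j<n$, then \eqref{tempered} gives
$$
|I_n|\le Q(F^n(\omega,x))\,\nu_{\theta^n\omega}(I_n)\le Q(F^n(\omega,x))\,J^{(n)}_\delta(\omega,x)\,\nu_\omega(I)\le\delta e^{-cn}.
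$$
By induction this holds for all $n\ge0$, so $I$ is shrinking.

Finally, let $I\ni x$ be any shrinking open arc and let $\delta>0$ be rational. There is $N$ with $|I_n|\le\delta$ for $n\ge N$, and so
$$
\nu_{\theta^n\omega}(I_n)\le\prod_{N\le j<n}J_\delta(F^j(\omega,x)).
$$
Birkhoff's theorem and \eqref{Jdelta} give $\limsup\frac1n\log\nu_{\theta^n\omega}(I_n)\le-h$. By (ii) the limit exists and equals $-h$. The bound for $|I_n|$ follows from $|I_n|\le Q(F^n(\omega,x))\,\nu_{\theta^n\omega}(I_n)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

Clearly (iii) implies (ii). Suppose that (i) fails, so that some ergodic bilateral measure $\mu$ has $\lambda(\mu)=0$. The closed set $\{x:\lambda(\omega,x)=0\}$ almost surely has full $\mu_\omega$-measure, so it contains $\supp\mu_\omega$. The first point of $\supp\mu_\omega$ is then an adapted point violating (ii). Thus (ii) implies (i).

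From now on we assume (i) and prove all the other assertions.

\subsection{The attracting points}
Let $\mu\in I^-(\varphi)$ be ergodic. If $\mu$ is bilateral, then $\lambda(\mu)<0$ by assumption. Otherwise Proposition \ref{entropy} gives $\lambda(\mu)\le-h(\mu)<0$. In both cases $\mu$-almost every point lies in a shrinking open arc, and hence is an atom of $\mu_\omega$ by Lemma \ref{recurrence}. The function $\mu_\omega(\{x\})$ is $F$-invariant, so it is $\mu$-almost everywhere constant. Thus $\mu_\omega$ is the uniform measure on a finite set of constant cardinality. Distinct ergodic measures are mutually singular, so the corresponding finite sets are almost surely disjoint.

We claim that $I^-(\varphi)$ has only finitely many ergodic elements. Suppose that $\mu^1,\mu^2,\dots$ are distinct ones, and put $\mu'=\sum_j2^{-j}\mu^j$. Then $\supp\mu'_\omega$ is almost surely infinite, so its set $T(\omega)$ of accumulation points is nonempty and closed. A point $x$ belongs to $T(\omega)$ exactly when
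$$
(\mu'_\omega\times\mu'_\omega)\{(y,z)\in I\times I:y\ne z\}>0
$$
for every rational open arc $I\ni x$. Hence $T$ is an invariant random closed set depending on the past.

Apply Lemma \ref{KB} to $T$ and its first point. We obtain an ergodic measure in $I^-(\varphi)$ carried by $T$. By the first paragraph, almost surely some point of $T(\omega)$ lies in a shrinking open arc. That arc contains infinitely many points of $\supp\mu'_\omega$, contradicting Lemma \ref{recurrence}. This proves the claim.

Let $\mu^1,\dots,\mu^k$ be the ergodic elements of $I^-(\varphi)$. There is at least one, by Lemma \ref{KB} with $C=\Omega\times S^1$. By Lemma \ref{extreme} and the Krein--Milman theorem, $I^-(\varphi)$ is their convex hull. Also $\lambda_*(\varphi)<0$. Define
$$
\bar\mu=\frac1k\sum_{i=1}^k\mu^i,\qquad A(\omega)=\supp\bar\mu_\omega,\qquad d=\#A(\omega).
$$

\subsection{The repelling points}
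For $a\in A(\omega)$, let $B(\omega,a)$ be the union of the shrinking open arcs containing $a$. It is a connected open neighbourhood of $a$. Each of its compact subsets lies in a single shrinking open arc containing $a$. In particular $B(\omega,a)\neq S^1$, so it is an open arc.

These $d$ arcs are pairwise disjoint. Otherwise some shrinking open arc would contain two points of $A(\omega)$, contrary to Lemma \ref{recurrence}. Put
$$
R(\omega)=S^1\setminus\bigcup_{a\in A(\omega)}B(\omega,a).
$$
A point lies outside $R(\omega)$ exactly when it belongs to a rational shrinking open arc of positive $\bar\mu_\omega$-measure. So $R$ is a random closed set, and it is invariant.

We have $\mu^i(R)=0$ for every $i$. By Lemma \ref{KB}, it follows that
\begin{equation}\label{avoid}
\PP(\xi(\omega)\in R(\omega))=0\quad\text{for every adapted point }\xi .
\end{equation}
Taking for $\xi$ the rational constants, we see that $R(\omega)$ almost surely has empty interior. But $R(\omega)$ is the complement of $d$ disjoint open arcs. Hence it consists of $d$ points, which alternate with those of $A(\omega)$.

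A shrinking open arc around $r\in R(\omega)$ would meet some $B(\omega,a)$, and this would put $r$ in $B(\omega,a)$. So $R(\omega)$ is exactly the set of points lying in no shrinking open arc. Therefore $R$ depends on the future.

Let $\mu$ be any $\varphi$-invariant measure. Lemma \ref{recurrence}, applied to $\frac12(\mu+\bar\mu)$, shows that $\supp\mu_\omega$ meets $B(\omega,a)$ at most in $a$. So $\mu$ is carried by $A\cup R$. This completes the proof of (a).

\subsection{Forward contraction}
Fix $i$ and a rational number $c>\lambda(\mu^i)$. For small $\delta>0$, the set
$$
G=\Big\{(\omega,x):\limsup_{n\to\infty}\tfrac1n\log\big|f^n_\omega\big((x-\delta,x+\delta)\big)\big|<c\Big\}
$$
has positive $\mu^i$-measure. So, for almost every $\omega$ and every $a\in\supp\mu^i_\omega$, the orbit of $(\omega,a)$ visits $G$ infinitely often.

Let $I\ni a$ be a shrinking open arc. At a late enough visit, at time $N$ say, $f^N_\omega(I)$ lies within distance $\delta$ of $f^N_\omega(a)$. Hence $\limsup\frac1n\log|f^n_\omega(I)|<c$. Letting $c$ decrease, we get $\limsup\frac1n\log|f^n_\omega(I)|\le\lambda(\mu^i)$. A compact arc disjoint from $R(\omega)$ lies in some $B(\omega,a)$, hence in such an arc $I$. This proves the first inequality in (b).

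Now let $\rho\in(e^{\lambda_*(\varphi)},1)$ and let $\xi$ be adapted. By \eqref{avoid}, almost surely some open arc $I\ni\xi(\omega)$ satisfies $|f^n_\omega(I)|\le\rho^n$ for all large $n$. A smaller arc satisfies this for all $n\ge0$. This proves (iii).

Conversely, if (iii) holds for $\rho$, we apply it to the first point of $\supp\mu^i_\omega$ and get $\lambda(\mu^i)\le\log\rho$ for each $i$. This proves (c).

\subsection{Backward contraction}
The maps $f^{-1}_{\theta^{-1}\omega}$ define a stationary random iteration over $\theta^{-1}$, with past $\FF^+$ and future $\FF^-$. Its skew product is $F^{-1}$, so it has the same invariant measures as $\varphi$. We call its shrinking arcs \emph{backward shrinking}.

Let $\varrho_\omega$ be the uniform measure on $R(\omega)$. The measure $\varrho$ is $\varphi$-invariant. Every invariant set of positive $\varrho$-measure has measure at least $1/d$, so $\varrho$ is a finite convex combination of ergodic $\varphi$-invariant measures. None of them lies in $I^-(\varphi)$, since the measures in $I^-(\varphi)$ are carried by $A$.

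We apply Proposition \ref{entropy} to the reversed iteration and to these ergodic measures. Almost surely, every $r\in R(\omega)$ lies in a backward shrinking open arc, and every such arc shrinks exponentially fast. Let $B'(\omega,r)$ be the union of these arcs. It remains to show that $B'(\omega,r)$ is the whole component $U$ of $S^1\setminus A(\omega)$ containing $r$.

By Lemma \ref{recurrence}, applied to the reversed iteration and to $\frac12(\bar\mu+\varrho)$, the set $B'(\omega,r)$ misses $A(\omega)$. So it is an open subarc of $U$. As $r$ ranges over $R(\omega)$, the endpoints of these arcs form a finite invariant random set; measurability is checked with rational arcs, as before. The uniform measure on this set is $\varphi$-invariant, so by (a) the endpoints belong to $A(\omega)\cup R(\omega)$.

The only point of $A(\omega)\cup R(\omega)$ in $U$ is $r$, which is interior to $B'(\omega,r)$. Hence $B'(\omega,r)=U$. Every compact arc in $U$ thus lies in a backward shrinking open arc containing $r$. This gives the second inequality in (b) and completes the proof. \qed

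\section{Proof of Theorem \ref{rate}}\label{prate}

No $\mu^i$ is bilateral. So $h(\mu^i)>0$ by Proposition \ref{entropy}(i), and (a) follows from Proposition \ref{entropy}(iii).

To prove (b) we straighten a suitable measure, a device familiar from the i.i.d.\ case \cite{DKN}. Let $\psi$ be a homeomorphism and $\eta=\psi^{-1}_*\Leb$. The exponent of $\varphi^\psi$ at $(\omega,\psi(x))$ is
$$
\lambda_\eta(\omega,x)=\inf_{I\ni x}\ \limsup_{n\to\infty}\frac1n\log\eta(f^n_\omega(I)).
$$
Every probability measure with full support and no atoms is of the form $\psi^{-1}_*\Leb$. The iteration $\varphi^\psi$ has no bilateral measure, and the ergodic elements of $I^-(\varphi^\psi)$ are the images of the $\mu^i$, with the same entropies. So $\lambda_*(\varphi^\psi)\le-h_*$ by (a).

The second marginal $\eta^i=\int\nu^i_\omega\,d\PP$ of $\mu^i$ has no atoms, by Proposition \ref{entropy}(iii). We choose $\psi$ corresponding to
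$$
\eta=\frac1{k+1}\Big(\Leb+\sum_{i=1}^k\eta^i\Big).
$$
Let $\eta'$ be any other probability measure. By \eqref{maximal}, the function $(\omega,x)\mapsto\log M(\eta'\,|\,\eta)(x)$ is $\mu^i$-integrable. It is therefore $o(n)$ along $\mu^i$-almost every orbit, and so $\lambda_{\eta'}\le\lambda_\eta$ $\mu^i$-almost everywhere, for each $i$. Thus $\psi$ maximizes $\lambda_*(\varphi^\psi)$.

Now assume that the noise is regular, and take $i$ with $h(\mu^i)=h_*$. Let $\nu^i$ be the measure on $\GG=\FF^+\otimes\BB$ with disintegration $\nu^i_\omega$. Let $q\ge0$ be the density of the absolutely continuous part of the joint law of the past and the future. By regularity, $q$ is not almost everywhere zero. Since $\mu^i_\omega$ is $\FF^-$-measurable, for $G\in\GG$ we have
$$
\nu^i(G)=\int\mu^i_\omega(G(\omega))\,d\PP(\omega)\ge\iint q(\omega',\omega)\,\mu^i_{\omega'}(G(\omega))\,d\PP(\omega')\,d\PP(\omega).
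$$
The right-hand side is a nonzero measure in $G$. It is absolutely continuous with respect to $\PP\times\eta^i$, hence with respect to $\PP\times\eta$. So $\nu^i$ and $\PP\times\eta$ are not mutually singular on $\GG$.

By \eqref{maximal}, $M(\nu^i_\omega\,|\,\eta)(x)$ is finite $\PP\times\eta$-almost everywhere. Hence, for some $L<\infty$, the set
$$
\{(\omega,x):M(\nu^i_\omega\,|\,\eta)(x)\le L\}\in\GG
$$
has positive measure for $\nu^i$, and so for $\mu^i$. The orbit of $\mu^i$-almost every $(\omega,x)$ visits this set infinitely often. At each visit time $n$, every open arc $I\ni x$ satisfies
$$
\eta(f^n_\omega(I))\ge L^{-1}\nu^i_{\theta^n\omega}(f^n_\omega(I)).
$$
Proposition \ref{entropy}(ii) now gives $\lambda_\eta\ge-h_*$ $\mu^i$-almost everywhere. Thus $\lambda_*(\varphi^\psi)=-h_*$.

Finally, the set $\{\lambda_\eta\ge-h_*\}\in\GG$ has full $\nu^i$-measure, so it has positive $\PP\times\eta$-measure. By Fubini's theorem there is $x$ such that $\lambda_\eta(\omega,x)\ge-h_*$ with positive probability. The reverse inequality holds almost surely, by parts (b) and (c) of Theorem \ref{main}. \qed

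\section{Proof of Theorem \ref{common}}\label{pcommon}

\subsection{General noises}
Suppose that $\FF^-\cap\FF^+$ is trivial. Then the bilateral measures are exactly the products $\PP\times\eta$ with $\eta$ a common invariant measure. This gives the first assertion of (a). If condition (i) of Theorem \ref{main} fails, the adapted point constructed at the start of Section \ref{pmain} is constant. This gives the second.

Now let $D\in\FF^-\cap\FF^+$ satisfy $0<\PP(D)<1$. Let $g$ be an orientation preserving homeomorphism whose only fixed points are $0$ and $1/2$, and let $\tau(x)=x+1/4$. Put $(\psi_\omega,\tau_\omega)=(g,\tau)$ for $\omega\in D$, and $(\psi_\omega,\tau_\omega)=(\mathrm{id},\mathrm{id})$ otherwise. Define
\begin{equation}\label{counter}
f_\omega=\psi_{\theta\omega}\circ\tau_\omega\circ\psi_\omega^{-1}.
\end{equation}
Both $D$ and $\theta^{-1}D$ belong to $\FF^+\cap\theta^{-1}\FF^-$, so this is a stationary random iteration.

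By ergodicity, the sets $\theta^{-1}D\setminus D$ and $D\setminus\theta^{-1}D$ have positive probability. On them $f_\omega$ equals $g$ and $\tau\circ g^{-1}$, respectively. A common invariant measure would therefore be invariant under both $g$ and $\tau$. This is impossible, because every $g$-invariant measure is carried by $\{0,1/2\}$.

On the other hand, each $f^n_\omega$ has the form $\psi_{\theta^n\omega}\circ\tau^j\circ\psi_\omega^{-1}$, and there are only finitely many such maps. This proves (b). \qed

\subsection{Proof of Corollary \ref{markov}}
The past and the future are conditionally independent given $\omega_0$, and also given $\omega_{-1}$. Hence a random variable is measurable with respect to $\FF^-\cap\FF^+$ if and only if it is almost surely equal both to a function of $\omega_0$ and to a function of $\omega_{-1}$.

In particular, a bilateral measure has disintegration $\mu_{\omega_0}$ for some family $\{\mu_\alpha\}$, and invariance reads $f_{\omega_0*}\mu_{\omega_0}=\mu_{\omega_1}$. Under the hypothesis of (a) there is thus no bilateral measure, and Theorems \ref{main} and \ref{rate} apply.

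For the stationary measures we use a two-sided form of the correspondence in \cite{Matias}. If $\mu\in I^-(\varphi)$, the law of $(\omega_{-1},x)$ under $\mu$ is stationary, by the Markov property. Conversely, take a stationary measure with first marginal $m$, and let $(\omega_{n-1},x_n)_{n\in\mathbb Z}$ be the corresponding stationary chain. The law of $(\omega,x_0)$ is $\varphi$-invariant. It lies in $I^-(\varphi)$, because $x_0$ and $(\omega_n)_{n\ge0}$ are conditionally independent given $(\omega_n)_{n<0}$. So the stationary measures with first marginal $m$ form an affine image of $I^-(\varphi)$, and at most $k$ of them are ergodic.

For (b), the events of $\FF^-\cap\FF^+$ are those which are almost surely equal both to some $\{\omega_0\in V\}$ and to some $\{\omega_{-1}\in U\}$. Equality of these two events means that $p(\cdot,V)=\mathbf 1_U$ $m$-almost everywhere. So $\FF^-\cap\FF^+$ is trivial exactly when $(p,m)$ is strictly irreducible. If it is not trivial, we may take $D=\{\omega_0\in V\}$, and then $\theta^{-1}D=\{\omega_0\in U\}$ up to a null set. The map \eqref{counter} is then almost surely a function of $\omega_0$. Thus (b) follows from Theorem \ref{common}. \qed

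\section{Proof of Theorem \ref{empirical}}\label{pempirical}

Apply Birkhoff's theorem to a countable convergence determining family of functions on $\Omega$. Almost surely, the first marginal of $e_n$ converges to $\PP$. So every accumulation point has first marginal $\PP$.

We claim that, for each $\phi\in L^1(\Omega;C(M))$ and almost every $\omega$,
\begin{equation}\label{extend}
e_{n_l}\to\mu\ \text{ weakly}\quad\Longrightarrow\quad\int\phi\,de_{n_l}\to\int\phi\,d\mu .
\end{equation}
Indeed, choose bounded continuous functions $\phi_s$ on $\Omega\times M$ such that
$$
\varepsilon_s=\int\sup_x|\phi(\omega,x)-\phi_s(\omega,x)|\,d\PP(\omega)\to0 .
$$
Birkhoff's theorem gives $\limsup_n\int|\phi-\phi_s|\,de_n\le\varepsilon_s$ almost surely. Also $\int|\phi-\phi_s|\,d\mu\le\varepsilon_s$, since $\mu$ has first marginal $\PP$. The claim follows.

Take a countable family of bounded continuous functions $\phi$ that separates the probability measures on $\Omega\times M$. Each $\phi\circ F$ belongs to $L^1(\Omega;C(M))$, and $\int(\phi\circ F-\phi)\,de_n\to0$. By \eqref{extend}, almost surely every accumulation point is $F$-invariant.

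Next, let $u\in C(M)$, and let $g$ be bounded and $\theta^{-r}\FF^-$-measurable for some $r\ge1$. Put
$$
\phi(\omega,x)=\big(g-\EE(g\mid\FF^-)\big)(\omega)\,u(x),\qquad Y_j(\omega)=\phi(F^j(\omega,\xi(\omega))).
$$
The point $f^j_\omega(\xi(\omega))$ is $\theta^{-j}\FF^-$-measurable. Hence $\EE(Y_j\mid\theta^{-j}\FF^-)=0$, while $Y_j$ is $\theta^{-(j+r)}\FF^-$-measurable. Along each residue class modulo $r$, the $Y_j$ therefore form a bounded martingale difference sequence. By the strong law of large numbers for such sequences, $\int\phi\,de_n=\frac1n\sum_{j<n}Y_j\to0$ almost surely. By \eqref{extend}, every accumulation point $\mu$ satisfies $\int\phi\,d\mu=0$.

Since $\theta^{-r}\FF^-\uparrow\FF$, we can let $g$ range over a countable dense subset of $L^1(\PP)$, and $u$ over a countable dense subset of $C(M)$. So, almost surely, every accumulation point satisfies \eqref{pastequation} for all $g\in L^1(\PP)$ and $u\in C(M)$. This says that its disintegration is $\FF^-$-measurable. \qed

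\section{Related and future work}\label{related}

Condition (i) of Theorem \ref{main} is necessary for synchronization at all adapted points. When $\FF^-\cap\FF^+$ is not trivial, it need not be necessary for synchronization at nonrandom points. For instance, let $\theta$ be an irrational rotation of $\Omega=S^1$, with $\FF^\pm=\FF$. Let $f_\omega(x)=g(x-\omega)+\theta\omega$, where $g$ is a hyperbolic M\"obius map. The repelling point is adapted but uniformly distributed, so each fixed $x$ almost surely avoids it.

This is an effect of the coordinates. Whenever (i) fails, the point $\xi$ found in Section \ref{pmain} is measurable with respect to $\FF^-\cap\FF^+$. The maps $x\mapsto f_\omega(x+\xi(\omega))-\xi(\theta\omega)$ then form a stationary random iteration that fails to synchronize at $0$. So (i) is the weakest sufficient condition that is invariant under such changes of coordinates.

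The same construction shows that regularity cannot be dropped from Theorem \ref{rate}(b). Let $g_0,g_1$ be M\"obius maps that send an arc into two disjoint subarcs of its interior, with derivative less than $1/3$ on that arc, and have no common fixed point. Their i.i.d.\ iteration with equal probabilities has $d=1$, $h_*=\log2$ and $\lambda_*\le-\log3$. Add to the noise an irrational rotation $t\mapsto t+\gamma$, with $t$ included in both the past and the future, and use the maps $x\mapsto g_{\omega_0}(x-t)+t+\gamma$. This changes neither $h_*$ nor $\lambda_*$, and it creates no bilateral measure. The attracting point is now uniformly distributed. By Section \ref{prate}, the identity maximizes $\lambda_*(\varphi^\psi)$, so the maximum is smaller than $-h_*$. We do not know an entropy formula for this maximum over general noises.

Finally, our estimates are almost sure ones. It would be interesting to know which mixing assumptions on the noise give large deviation bounds for \eqref{sync} when the maps are only homeomorphisms.

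\begin{thebibliography}{99}

\bibitem{Arnold} L. Arnold, \emph{Random dynamical systems}, Springer, 1998.

\bibitem{AV} A. Avila and M. Viana, Extremal Lyapunov exponents: an invariance principle and applications, \emph{Invent. Math.} 181 (2010).

\bibitem{BMNNT} P. G. Barrientos, D. Malicet, F. Nakamura, Y. Nakano and H. Toyokawa, Finitude of physical measures for Markovian random maps, arXiv:2507.12736.

\bibitem{BS} J. Bezerra and G. Salcedo, A version of Oseledets for proximal random dynamical systems on the circle, arXiv:2503.16026.

\bibitem{Breiman} L. Breiman, The strong law of large numbers for a class of Markov chains, \emph{Ann. Math. Statist.} 31 (1960).

\bibitem{Buf} A. I. Bufetov, Markov averaging and ergodic theorems for several operators, \emph{Amer. Math. Soc. Transl. Ser. 2} 202 (2001).

\bibitem{Crauel} H. Crauel, Markov measures for random dynamical systems, \emph{Stochastics Stochastics Rep.} 37 (1991).

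\bibitem{Crauelbook} H. Crauel, \emph{Random probability measures on Polish spaces}, Taylor \& Francis, 2002.

\bibitem{DKN} B. Deroin, V. Kleptsyn and A. Navas, Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire, \emph{Acta Math.} 199 (2007).

\bibitem{Fur} H. Furstenberg, Noncommuting random products, \emph{Trans. Amer. Math. Soc.} 108 (1963).

\bibitem{HJX} W. He, Y. Jiao and D. Xu, Dimension theory of group actions by circle diffeomorphisms I: Stationary measures, arXiv:2610.13254.

\bibitem{KV} V. Kleptsyn and D. Volk, Physical measures for nonlinear random walks on interval, \emph{Mosc. Math. J.} 14 (2014).

\bibitem{Led} F. Ledrappier, Positivity of the exponent for stationary sequences of matrices, \emph{Lecture Notes in Math.} 1186 (1986), 56--73.

\bibitem{LeJan} Y. Le Jan, \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).

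\bibitem{LPZ} P. Lummerzheim, F. Pogorzelski and E. Zimmermann, Strictly irreducible Markov operators and ergodicity properties of skew products, arXiv preprint, 2022.

\bibitem{Malicet} D. Malicet, Random walks on $\mathrm{Homeo}(S^1)$, \emph{Comm. Math. Phys.} 356 (2017); arXiv:1412.8618.

\bibitem{Matias} E. Matias, Markovian random iterations of maps, arXiv:1905.09981. Numbering refers to this version. See also Markovian random iterations of homeomorphisms of the circle, \emph{Ergodic Theory Dynam. Systems} 42 (2022).

\bibitem{RRTU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi and R. Ures, Maximizing measures for partially hyperbolic systems with compact center leaves, \emph{Ergodic Theory Dynam. Systems} 32 (2012).

\end{thebibliography}

\end{document}
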